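\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Optimal post-selection games and their advantage\\ over every nonlocal game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Post-selection games, in which the referee may discard rounds, are known to have an unbounded advantage in statistical power over the CHSH game. We show that such an advantage holds over all nonlocal games played with the same state. On a pure two-qubit state with small Schmidt angle $\theta$, every game without post-selection has power $O(\theta^4\log^2(1/\theta))$, whatever the measurements and the numbers of inputs and outputs. The Hardy game has power of order $\theta^2$ at any detection efficiency $\eta>2/3$. We also find the best post-selection game with two inputs and two outputs in the limit $\eta\to2/3$. It is $8(\sqrt5-2)\approx1.89$ times as powerful as the Hardy game, and within a factor $1.7$ of the best use of the full statistics. Finally, we show that the conjectured optimality of CHSH among games without post-selection holds for binary measurements, even with biased inputs and recorded losses, and fails when more outcomes are allowed.
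\end{abstract}

\section{Introduction}

A Bell test \cite{bell,chsh} refutes local hidden variables only statistically, and the number of rounds it needs depends on how the rounds are scored. The difference is largest in photonic experiments. To tolerate detection efficiencies close to Eberhard's threshold $\eta=2/3$ \cite{eberhard} they use weakly entangled states, and nearly all of the evidence then lies in a few rare events \cite{bierhorst15,shalm}.

Calleja Rodr\'iguez, Bocanegra-Garay and Ara\'ujo \cite{source} captured this by letting the referee of a nonlocal game discard rounds. They turned Hardy's paradox \cite{hardy} into such a post-selection game, and proved that the ratio of its statistical power to that of the CHSH game diverges as $\eta\to2/3$. They conjectured that the advantage persists against any regular game, that is, any game without post-selection. In its precise form, their conjecture says that CHSH is the most powerful regular game at every efficiency.

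More recently You \cite{you} showed that, with two equally likely inputs and two outputs per party, the CHSH win bit is the best one-bit record of a round. This is the core of the conjecture in that setting, and we claim no priority for it.\footnote{Our comparison is with the results stated in the main text of Ref.~\cite{you}.} These results leave two questions. Can a regular game with more inputs and outputs make up for the lack of post-selection? And how much power can post-selection games achieve?

We answer the first question with a bound that does not depend on the Bell scenario. With a two-qubit state of Schmidt angle $\theta$, no regular game has power above $O(\theta^4\log^2(1/\theta))$, even with arbitrary POVMs and perfect detectors. The Hardy game reaches order $\theta^2$ with lossy detectors (Theorem \ref{thm:all}). Both exponents are optimal. The proof traps the quantum behaviour between two local models.

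The comparison has to be made with some restriction on the resources. If the measurements are binary, CHSH remains the best regular game when the referee may bias the inputs and can see which photons were lost (Theorem \ref{thm:binary}). If they have arbitrarily many outcomes, the conjectured identity fails for every $\eta>2/3$, already with two inputs, and we compute the value that replaces it (Theorem \ref{thm:many}).

We answer the second question at the threshold, for two inputs and two outputs (Theorem \ref{thm:golden}). The optimum is reached by a new game whose input distribution and local bound are given by the golden ratio. It has $1.89$ times the maximal power of the Hardy game, and $4.5$ times the power established analytically in Ref.~\cite{source}. The same argument gives the order of the statistical strength \cite{vandam} at the threshold, a quantity studied numerically for lossy detectors in Ref.~\cite{zhang}.

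\section{Preliminaries}

We use the definitions of Ref.~\cite{source}, but with natural logarithms. A post-selection game $G$ has finitely many inputs and outputs. It is specified by an input distribution $\mu(x,y)$, a probability $S(a,b,x,y)$ of keeping the round, and a probability $V(a,b,x,y)$ of winning a round that is kept. It is \emph{regular} if $S\equiv1$. With $S_\mu=S\mu$ and $V_\mu=VS\mu$, a behaviour $P$ has post-selection and winning probabilities
\begin{equation}
\gamma_G(P)=\inner{S_\mu}{P},\qquad \omega_G(P)=\frac{\inner{V_\mu}{P}}{\inner{S_\mu}{P}} .
\end{equation}
The local bound $\omega_\ell(G)$ is the supremum of $\omega_G$ over local behaviours with $\gamma_G>0$. The statistical power is
\begin{equation}
W_G(P)=\gamma_G(P)\,D\big(\omega_G(P)\,\|\,\omega_\ell(G)\big)
\end{equation}
if $\omega_G(P)>\omega_\ell(G)$, and zero otherwise. Positive power implies $0<\omega_\ell<1$, because uniformly random outputs are local. The binary relative entropy $D$ satisfies
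\begin{equation}\label{eq:taylor}
D(q'\|q)\le\frac{(q'-q)^2}{q(1-q)}\qquad\text{and}\qquad D(q'\|q)=\frac{(q'-q)^2}{2q_*(1-q_*)}
\end{equation}
for some $q_*$ between $q$ and $q'$.

The evidence available from the full statistics, with the best input distribution, is the statistical strength \cite{vandam}
\begin{equation}
\KL(P)=\sup_\mu\inf_{L\text{ local}}\sum_{abxy}\mu(x,y)P(ab|xy)\ln\frac{P(ab|xy)}{L(ab|xy)} .
\end{equation}
Applying the data-processing inequality to the referee's verdict shows that $W_G(P)\le\KL(P)$ for every game.

Each party loses its system independently with probability $1-\eta$, and then records the symbol $\bot$. A nonsignalling behaviour $Q$ with marginals $Q_A,Q_B$ becomes
\begin{equation}\label{eq:loss}
F_\eta(Q)=\eta^2Q+\eta(1-\eta)\big(Q_A\otimes\bot+\bot\otimes Q_B\big)+(1-\eta)^2\,\bot\otimes\bot .
\end{equation}
Binning $\bot$ with the output $1$ gives the behaviour $E_\eta(Q)$ of Ref.~\cite{source}.

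\subsection{The 2222 scenario}

Let $a,b,x,y\in\{0,1\}$, and let $\mathcal Q$ be the set of quantum behaviours in this scenario. The observables $A_x,B_y$ take the value $+1$ on output $1$ and $-1$ on output $0$. Define $C=\sum_{xy}(-1)^{xy}\mean{A_xB_y}$ and
\begin{equation}
J(P)=P(00|00)-P(01|01)-P(10|10)-P(00|11).
\end{equation}
Nonsignalling behaviours have $\omega_\text{CHSH}=\frac12+\frac C8=\frac34+\frac J2$. The Hardy game has uniform inputs and keeps the four events appearing in $J$. It is won on the first of them, and its local bound is $1/2$.

We shall use three known facts.
\begin{itemize}
\item[(F1)] A nonsignalling behaviour is local if and only if it obeys the eight relabellings of $C\le2$ \cite{fine}. Two different relabellings of $C$ add up to at most $4$, so $J=0$ implies locality.
\item[(F2)] After relabelling, any nonlocal nonsignalling behaviour equals $p_0\,\mathrm{PR}+(1-p_0)L$. Here $L$ is local with $C(L)=2$, and $\mathrm{PR}$ is the box with $C=4$ and uniform marginals \cite{bierhorst16}.
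\item[(F3)] A linear functional attains its supremum over $\mathcal Q$ on a real two-qubit pure state with real rank-one projective measurements. This is the usual consequence of Jordan's lemma \cite{masanes}.
\end{itemize}

We measure the distance to the threshold by $\eps=3-2/\eta$, which is $\frac92(\eta-\frac23)$ to first order. For $Q\in\mathcal Q$ let
\begin{gather}
m=\tfrac12\big[Q_A(0|0)+Q_B(0|0)\big],\\
\Delta=\tfrac12\big[Q(01|00)+Q(10|00)\big]+Q(01|01)+Q(10|10)+Q(00|11).
\end{gather}
The map $E_\eta$ multiplies each $Q(00|xy)$ by $\eta^2$ and each marginal probability of output $0$ by $\eta$. It follows that
\begin{equation}\label{eq:J}
J\big(E_\eta(Q)\big)=\eta^2(\eps m-\Delta).
\end{equation}

\section{Statistical power of regular games}

All our bounds on regular games come from one observation: their power is at most the product of two distances to the local set. Inequalities between behaviours are meant entrywise.

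\begin{lemma}\label{lem:sandwich}
Suppose that $(1-p)L_-\le P\le(1+r)L_+$, where $L_\pm$ are local, $0<p\le1$ and $r>0$. Let $q=p/(p+r)$. Then every regular game satisfies
\begin{equation}
W_G(P)\le D\big((1+r)q\,\|\,q\big)\le pr .
\end{equation}
\end{lemma}
\begin{proof}
The probabilities of winning and of losing are linear in the behaviour, with nonnegative coefficients. Hence
\begin{equation}\label{eq:twobounds}
\omega_G(P)\le(1+r)\omega_\ell\qquad\text{and}\qquad\omega_G(P)\le1-(1-p)(1-\omega_\ell).
\end{equation}
Put $q'=(1+r)q=1-(1-p)(1-q)$. If $\omega_\ell\le q$, consider the binary channel that multiplies the probability of winning by $\omega_\ell/q$. Otherwise consider the one that multiplies the probability of losing by $(1-\omega_\ell)/(1-q)$. In both cases $q$ is sent to $\omega_\ell$, and $q'$ is sent to one of the bounds in \eqref{eq:twobounds}. Since $D(\cdot\|\omega_\ell)$ increases on $[\omega_\ell,1]$, data processing gives $W_G(P)\le D(q'\|q)$. The last inequality follows from \eqref{eq:taylor} and $q'-q=rq=p(1-q)$.
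\end{proof}

\subsection{Unbounded advantage over every game}

Consider the state $\ket{\psi_\theta}=\cos\theta\ket{11}+\sin\theta\ket{00}$, with $t=\tan\theta\in(0,1/2]$. For projective measurements it is known that the smallest $p$ that works for all of them, the nonlocal content \cite{epr2}, is $1-\cos2\theta$ \cite{portmann}. We need to control $r$ as well, and to allow all POVMs. We do so at the cost of a logarithm, making no attempt to optimize constants.

\begin{lemma}\label{lem:models}
Let $K=\lceil\log_2(1/t)\rceil$ and $\Lambda=300(K+1)$. For every behaviour $P$ obtained by local POVMs on $\ket{\psi_\theta}$ there are local behaviours $L_\pm$ with
\begin{equation}
(1-19\Lambda t^2)L_-\le P\le(1+2\Lambda t^2)L_+ .
\end{equation}
\end{lemma}
\begin{proof}
The claim is preserved by merging outputs and by taking limits. We may therefore assume that each POVM element has the form $|e_a\rangle\langle e_a|$ with $\langle e_a|1\rangle\ne0$. For each of Alice's inputs, which we leave implicit, put $w_a=|\langle e_a|1\rangle|^2$ and $z_a=\langle e_a|0\rangle/\langle e_a|1\rangle$. Completeness of the POVM means that
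\begin{equation}\label{eq:moments}
\sum_aw_a=1,\qquad\sum_aw_az_a=0,\qquad\sum_aw_a|z_a|^2=1 .
\end{equation}
Define $w'_b,z'_b$ in the same way for Bob, and let $\xi_b=tz_b'$. Then
\begin{equation}
P(ab|xy)=\cos^2\theta\;w_aw'_b\,|1+z_a\xi_b|^2 .
\end{equation}

We shall use unnormalized response functions. Suppose $\alpha(a|x)$ and $\beta(b|y)$ are nonnegative, with sums over outputs at most $c$ and $c'$ for all inputs. Padding them shows that $\alpha\beta\le cc'L$ for a product behaviour $L$. If the sums are at least $c$ and $c'$, scaling down shows that $\alpha\beta\ge cc'L$. In both cases we call $cc'$ the weight of the term.

\emph{Alice's response.} The idea is to write $z_a$ as the conditional mean of a hidden variable $f$ whose distribution does not depend on her input. Partition her outputs into
\begin{equation}
\mathcal A_0=\{|z_a|\le4\},\qquad\mathcal A_k=\{2^{k+1}<|z_a|\le2^{k+2}\}\quad(0<k<K),\qquad\mathcal A_K=\{|z_a|>2^{K+1}\}.
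\end{equation}
Let $n_k=\sum_{a\in\mathcal A_k}w_a$ and $\nu_k=\sum_{a\in\mathcal A_k}w_az_a$. Equation \eqref{eq:moments} gives
\begin{equation}\label{eq:tails}
n_0\ge\tfrac{15}{16},\qquad|\nu_0|\le\tfrac14,\qquad n_k\le4^{-k-1},\qquad|\nu_k|\le2^{-k-1}\qquad(k\ge1).
\end{equation}
Put $\pi_k=4^{-k}$ for $1\le k\le K$, and $\pi_0=1-\sum_{k\ge1}\pi_k\ge2/3$. The hidden variable takes the values $f=i^jR_k$, where $R_k=2^{k+4}$, $0\le k\le K$ and $0\le j\le3$. We call $k$ its level, and write $\int$ for $\frac14\sum_{jk}$. Note that $\sum_k\pi_kR_k^2\le256(K+1)$.

For $f$ of level $k$, set $\alpha(a|f)=0$ if $a\in\mathcal A_K$, and otherwise
\begin{equation}
\alpha(a|f)=[a\in\mathcal A_k]\,w_a\Big(1+2\re\frac{z_a}f\Big)+[a\in\mathcal A_0]\,\frac{w_a}{n_0}\Big(\pi_k-n_k-2\re\frac{\nu_k}f\Big),
\end{equation}
where square brackets denote indicators. For $k\ge1$ both terms are nonnegative, by the definition of $\mathcal A_k$ and \eqref{eq:tails}. For $k=0$ and $a\in\mathcal A_0$ they add up to $\frac{w_a}{n_0}\big(\pi_0+2\re\frac{n_0z_a-\nu_0}{f}\big)$, which is positive because $\frac23>\frac{17}{32}$. The sum $\sum_a\alpha(a|f)$ equals $\pi_k$ if $k<K$, and is at most $2\pi_K$ if $k=K$.

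The average of $2f\re(z/f)$ over $j$ is $z$, and $\sum_k(\pi_k-n_k)=\sum_k\nu_k=0$. For $a\notin\mathcal A_K$ we therefore have $\int\alpha(a|f)=w_a$ and $\int\alpha(a|f)f=w_az_a$. Defining $\sigma_a$ by $\int\alpha(a|f)|f|^2=w_a\sigma_a$, we obtain
\begin{equation}\label{eq:key}
\int\alpha(a|f)\,|1+f\xi|^2=w_a\Big(|1+z_a\xi|^2+\big(\sigma_a-|z_a|^2\big)|\xi|^2\Big),
\end{equation}
where $\sigma_a\ge|z_a|^2$ by the Cauchy--Schwarz inequality. For $a\in\mathcal A_0$ we have $\sigma_a\le\frac{16}{15}\cdot256(K+1)\le\Lambda$. Any other $a\notin\mathcal A_K$ occurs at a single level $k$ and has $\sigma_a=R_k^2$. Thus
\begin{equation}\label{eq:sigma}
\sigma_a\le\Lambda+|f|^2\qquad\text{whenever }\alpha(a|f)>0 .
\end{equation}

\emph{Upper model.} Let Bob respond with $\beta_+(b|f)=w'_b|1+f\xi_b|^2$, whose sum over $b$ is $1+t^2|f|^2$. By \eqref{eq:key}, $P\le\int\alpha\beta_+$ for $a\notin\mathcal A_K$. Since $\pi_K\le t^2$, the total weight is at most
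\begin{equation}
\sum_k\pi_k(1+t^2R_k^2)+\pi_K(1+t^2R_K^2)\le1+(\Lambda+257)t^2 .
\end{equation}
For $a\in\mathcal A_K$, the Cauchy--Schwarz inequality gives $P\le w_a(1+t^2|z_a|^2)\cdot w'_b(1+|z'_b|^2)$. Restricted to these outputs, this is a product term of weight at most $\frac54t^2\cdot2$. The two weights add up to less than $1+2\Lambda t^2$.

\emph{Lower model.} Write $s'=(\Lambda+|f|^2)|\xi_b|^2$, and let Bob respond with
\begin{equation}
\beta_-(b|f)=w'_b\,|1+f\xi_b|^2\max\{0,1-4s'\}.
\end{equation}
For $a\notin\mathcal A_K$ put $s=\sigma_a|\xi_b|^2$. Equations \eqref{eq:key} and \eqref{eq:sigma} give
\begin{equation}
\int\alpha\beta_-\le w_aw'_b\max\{0,1-4s\}\big(|1+z_a\xi_b|^2+s\big)\le w_aw'_b\,|1+z_a\xi_b|^2 .
\end{equation}
The last step is trivial for $s\ge1/4$. For $s<1/4$ we have $|z_a\xi_b|\le1/2$, so $s\le4s|1+z_a\xi_b|^2$, and we use $(1-4s)(1+4s)\le1$. As $\alpha$ vanishes on $\mathcal A_K$, we have $\cos^2\theta\int\alpha\beta_-\le P$ for all outputs.

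It remains to bound the weight. From $|1+f\xi_b|\le1+\sqrt{s'}$ we get $|1+f\xi_b|^2\min\{1,4s'\}\le9s'$. Hence $\sum_b\beta_-(b|f)\ge1-9t^2(\Lambda+|f|^2)$. Dropping level $K$ leaves a weight of at least
\begin{equation}
\sum_{k<K}\pi_k\big(1-9t^2(\Lambda+R_k^2)\big)\ge1-t^2-18\Lambda t^2 .
\end{equation}
Multiplying by $\cos^2\theta$ lowers this bound by at most $t^2$, which proves the claim.
\end{proof}

\begin{theorem}\label{thm:all}
Every regular game $G$, with any numbers of inputs and outputs, and every behaviour $P$ obtained by local POVMs on $\ket{\psi_\theta}$ satisfy
\begin{equation}
W_G(P)\le38\Lambda^2t^4=O\big(\theta^4\log^2(1/\theta)\big).
\end{equation}
On the other hand, if $\eta>2/3$ and $t\le\eps/4$, the same state gives a behaviour $Q\in\mathcal Q$ with
\begin{equation}
W_\text{\rm Hardy}\big(E_\eta(Q)\big)\ge\frac{(3\eta-2)^2}{64}\sin^2\theta .
\end{equation}
\end{theorem}
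\begin{proof}
The first bound follows from Lemmas \ref{lem:sandwich} and \ref{lem:models}, with $p=\min\{1,19\Lambda t^2\}$ and $r=2\Lambda t^2$.

For the second, let output $0$ on input $0$ correspond to $\ket0$ for both parties. On input $1$ let it correspond to the directions $\ket0+\sqrt t\ket1$ for Alice and $\ket0-\sqrt t\ket1$ for Bob. Then $Q(00|00)=m=\sin^2\theta$ and $\Delta=2mt/(1+t)\le\eps m/2$. By \eqref{eq:J}, the lossy behaviour has $J\ge\eta^2\eps m/2$. It also has $\gamma_\text{Hardy}\le\eta^2m/2$ and $\omega_\text{Hardy}-\frac12=J/(8\gamma_\text{Hardy})$. Equation \eqref{eq:taylor} now gives $W_\text{Hardy}\ge J^2/(32\gamma_\text{Hardy})\ge\eta^2\eps^2m/64$.
\end{proof}

At any fixed $\eta>2/3$, the Hardy game thus beats all regular games on this state by a factor of order at least $\theta^{-2}/\log^2(1/\theta)$. The regular games may use detectors of any efficiency, since a lossy measurement is a POVM. Only the logarithms and constants can be improved. Indeed, the state reaches $C=2\sqrt{1+\sin^22\theta}$, so CHSH has power of order $\theta^4$. Moreover, Lemma \ref{lem:models} gives $W_G(P)\le\KL(P)\le2\Lambda t^2$ for all post-selection games.

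\subsection{Two inputs}

We now optimize over states as well, as the conjecture of Ref.~\cite{source} does. With two inputs per party, the parameter $r$ of Lemma \ref{lem:sandwich} is controlled by $p$.

\begin{lemma}\label{lem:twoinputs}
Let $P$ be nonsignalling, with two inputs per party and any number of outputs. If $P\ge(1-p)L$ for a local $L$ and $p\in[0,1]$, then every regular game has $W_G(P)\le D\big(\frac{3+p}4\big\|\frac34\big)$.
\end{lemma}
\begin{proof}
We may assume $p>0$ and write $P=(1-p)L+pN$ with $N$ nonsignalling. A local model can reproduce $N$ on any three input pairs. To omit the pair $(1,1)$, say, sample $(a_0,b_0)$ from $N(\cdot|00)$. Then sample $b_1$ given $a_0$ from $N(\cdot|01)$, and $a_1$ given $b_0$ from $N(\cdot|10)$. The average of the four such models is a local $L'\ge\frac34N$. Hence $P\le(1-p)L+\frac43pL'$, and Lemma \ref{lem:sandwich} applies with $r=p/3$ and $q=3/4$.
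\end{proof}

To bound $p$ we use the input-guessing model of Massar and Pironio \cite{massar}. The parties share a uniformly random input $y^*$ and an output $b$ drawn from $N_B(\cdot|y^*)$. Alice answers according to $N$ conditioned on them. Bob answers $b$ if $y=y^*$, and $\bot$ otherwise. This shows that, for any nonsignalling $N$ with two inputs,
\begin{equation}\label{eq:guess}
\tfrac12(N+N_A\otimes\bot)\quad\text{and}\quad\tfrac12(N+\bot\otimes N_B)\quad\text{are local.}
\end{equation}
Substituting into \eqref{eq:loss}, we find a local $L$ such that
\begin{equation}\label{eq:mp}
F_\eta(Q)=\eta(3\eta-2)\,Q+4\eta(1-\eta)\,L+(1-\eta)^2\,\bot\otimes\bot .
\end{equation}
For binary measurements we need a finer decomposition, and the following comparison of tilted CHSH expressions.

\begin{lemma}\label{lem:sign}
For $\tau\ge0$, the supremum over $\mathcal Q$ of $C+\tau(\mean{A_0}-\mean{B_0})$ is at most that of $C+\tau(\mean{A_0}+\mean{B_0})$.
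\end{lemma}
\begin{proof}
By (F3) we take $A_0=B_0=Z$, $A_1=c_AZ+s_AX$ and $B_1=c_BZ+s_BX$, where $X,Y,Z$ are the Pauli matrices. Call the two Bell operators $M_-$ and $M_+$. Let $c=(c_A,c_B)$ and $\kappa_c=2-(1-c_A)(1-c_B)$. The characteristic polynomial of $M_+$, computed in the proof of Theorem 1 of Ref.~\cite{gigena}, is
\begin{multline}
\chi_c(\lambda)=\lambda^4-(4\tau^2+8)\lambda^2-8\tau^2\kappa_c\lambda+16(1-s_A^2s_B^2)\\
-8\tau^2\big[c_A^2+c_B^2+(c_A+c_B)(1-c_Ac_B)\big].
\end{multline}
Conjugation by $Y$ on Alice's qubit turns $M_+$ into $-M_-$. The largest eigenvalue $\lambda\ge0$ of $M_-$ therefore satisfies $\chi_c(-\lambda)=0$. If $\kappa_c\ge0$, then $\chi_c(\lambda)\le\chi_c(-\lambda)=0$. If $\kappa_c<0$, then $c_A,c_B<0$ and
\begin{equation}
\chi_{-c}(\lambda)=\chi_{-c}(\lambda)-\chi_c(-\lambda)=-16\tau^2(1-c_Ac_B)(\lambda-c_A-c_B)\le0 .
\end{equation}
In either case some operator $M_+$ has an eigenvalue at least $\lambda$.
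\end{proof}

\begin{theorem}\label{thm:binary}
For every $\eta\in(0,1]$,
\begin{equation}
\sup_{Q\in\mathcal Q,\,G}W_G\big(F_\eta(Q)\big)=\sup_{Q\in\mathcal Q,\,G}W_G\big(E_\eta(Q)\big)=\sup_{Q\in\mathcal Q}W_\text{\rm CHSH}\big(E_\eta(Q)\big),
\end{equation}
where $G$ ranges over all regular games on the respective outputs, with arbitrary $\mu$ and $V$.
\end{theorem}
\begin{proof}
The referee can do the binning, so each supremum is at least the next. It remains to bound the first by the last. If $Q$ is local, so is $F_\eta(Q)$. Otherwise we relabel it as in (F2), so that $C(Q)=2+2p_0$.

Let $\beta_A=\max_x|\mean{A_x}|$ and $\beta_B=\max_y|\mean{B_y}|$. Then $Q_A\ge(1-\beta_A)\mathrm{PR}_A$ and $Q_B\ge(1-\beta_B)\mathrm{PR}_B$. By \eqref{eq:guess}, the single-detection terms of \eqref{eq:loss} can be combined with a weight of up to $\eta(1-\eta)(2-\beta_A-\beta_B)$ of $\mathrm{PR}$ to form local behaviours. Therefore either $F_\eta(Q)$ is local, or it equals $p\,\mathrm{PR}+(1-p)L'$ with $L'$ local and
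\begin{equation}
p=\eta^2p_0-\eta(1-\eta)(2-\beta_A-\beta_B).
\end{equation}
With $\tau=2(1-\eta)/\eta$, we compare this with the CHSH value of a lossy behaviour $E_\eta(Q')$:
\begin{align}
2+2p&=\eta^2\big[C(Q)+\tau(\beta_A+\beta_B)\big]+2(1-\eta)^2,\\
C\big(E_\eta(Q')\big)&=\eta^2\big[C(Q')+\tau(\mean{A_0}_{Q'}+\mean{B_0}_{Q'})\big]+2(1-\eta)^2 .
\end{align}
The expression $C$ is invariant under exchanging $A_0,A_1$ while negating $B_1$, under the same operation with the parties reversed, and under negating all observables. These relabellings bring $\beta_A+\beta_B$ to the form $\mean{A_0}\pm\mean{B_0}$. Lemma \ref{lem:sign} then gives $(3+p)/4\le\sup_{Q'}\omega_\text{CHSH}(E_\eta(Q'))$, and Lemma \ref{lem:twoinputs} completes the proof.
\end{proof}

The restriction to binary measurements cannot be removed. In the next theorem each party's system, of arbitrary dimension, is lost as a whole, as in \eqref{eq:loss}.

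\begin{theorem}\label{thm:many}
Let $\eta\in(2/3,1]$. The supremum of $W_G(F_\eta(Q))$ over regular games and quantum behaviours with two inputs per party and any finite number of outputs is
\begin{equation}\label{eq:many}
D\left(\frac{3+\eta(3\eta-2)}4\,\middle\|\,\frac34\right).
\end{equation}
It can be approached with losses binned into an ordinary output, and it is strictly larger than the value in Theorem \ref{thm:binary}.
\end{theorem}
\begin{proof}
The upper bound follows from \eqref{eq:mp} and Lemma \ref{lem:twoinputs}.

For the lower bound we use the game of Man\v cinska and Vidick \cite{mancinska}, who studied it without losses. The inputs are uniform, and the outputs are subsets $a,b\subseteq\{1,\dots,n\}$. On inputs $00$, $01$, $10$ and $11$ the winning conditions are, respectively,
\begin{equation}
a\cap b\ne\emptyset,\qquad a\subseteq b,\qquad b\subseteq a,\qquad a\cap b=\emptyset .
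\end{equation}
A deterministic strategy can satisfy three of them but not all four, so $\omega_\ell=3/4$.

The players use $n$ copies of a behaviour with $Q(00|00)=h>0$ and $Q(01|01)=Q(10|10)=Q(00|11)=0$ \cite{hardy}. Each answers with the set of copies that gave $0$, or with the empty set after a loss. They win with probability $\eta^2(1-(1-h)^n)$ on inputs $00$, at least $1-\eta(1-\eta)$ on $01$ and on $10$, and $1$ on $11$. The average of these numbers tends to $(3+\eta(3\eta-2))/4$.

For $Q\in\mathcal Q$, Equation \eqref{eq:J} and $\eps\le1$ give $J(E_\eta(Q))\le\eta^2\eps(m-\Delta)=\eta(3\eta-2)J(Q)$. Tsirelson's bound $J(Q)\le(\sqrt2-1)/2<1/2$ then proves strictness.
\end{proof}

\section{The optimal post-selection game}

We return to the 2222 scenario with binned losses, and look for the most powerful post-selection game as $\eps\to0^+$. Throughout this section $\eps$ is sufficiently small, and the constants implicit in $O(\cdot)$ depend neither on the game nor on the behaviour.

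\subsection{The golden game}

Let $\varphi=(\sqrt5-1)/2$, so that $\varphi+\varphi^2=1$ and $\varphi^3=\sqrt5-2$. In the \emph{golden game} each party independently receives input $1$ with probability $\varphi$. Thus $\mu(x,y)=\varphi^{4-x-y}$, and we set
\begin{equation}
S=\left(\begin{array}{cc|cc}1&1&1&1\\1&0&0&0\\\hline1&0&1&0\\1&0&0&0\end{array}\right),\qquad
V=\left(\begin{array}{cc|cc}1&0&1&0\\0&0&0&0\\\hline1&0&0&0\\0&0&0&0\end{array}\right).
\end{equation}
Here $x$ and $y$ select the block row and column, and $a$ and $b$ the row and column within a block. In words, a round is kept if both parties output $0$, or if a party with input $0$ does. The rounds that are kept are scored by the CHSH rule.

No-signalling gives $P(00|01)-P(01|00)=P(00|00)-P(01|01)$, and likewise with the parties exchanged. Together with $\varphi^4+\varphi^5=\varphi^6+2\varphi^5=\varphi^3$, this yields
\begin{equation}\label{eq:goldenbell}
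\inner{V_\mu-\varphi S_\mu}{P}=\varphi^3J(P).
\end{equation}
The local bound is therefore $\varphi$, and it is attained by always answering $0$.

That no-signalling identities can improve the statistics of a Bell inequality was observed in Refs.~\cite{bierhorst16,renou}. Our task is to show that this particular choice of $\mu,S,V$ is optimal.

\subsection{Quantum behaviours near the threshold}

The coefficient in part (i) of the next lemma also follows from Refs.~\cite{gigena,source}. We derive it directly because the same argument gives part (ii).

\begin{lemma}\label{lem:quantum}
Let $Q$ range over the behaviours in $\mathcal Q$ with $\Delta<\eps m$. Then
\begin{enumerate}
\item[(i)] $\sup_Q(\eps m-\Delta)=\frac13\eps^3\big(1+O(\sqrt\eps)\big)$;
\item[(ii)] $m=O(\eps^2)$, and $\sup_Q(\eps m-\Delta)^2/m=\frac9{64}\eps^4\big(1+O(\sqrt\eps)\big)$;
\item[(iii)] $Q_A(0|1)$ and $Q_B(0|1)$ are at least $m/(10\eps)$.
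\end{enumerate}
\end{lemma}
\begin{proof}
Let $g(\eps)=\sup_{\mathcal Q}(\eps m-\Delta)$. To bound it we use (F3). Let the state have real amplitudes $\psi_{ij}$. Let output $0$ correspond to $\ket0$ on input $0$, and to $c_A\ket0+s_A\ket1$ and $c_B\ket0+s_B\ket1$ on input $1$. Then $m=\psi_{00}^2+\frac12(\psi_{01}^2+\psi_{10}^2)$ and
\begin{multline}\label{eq:Delta}
\Delta=\tfrac12(\psi_{01}^2+\psi_{10}^2)+(c_B\psi_{01}-s_B\psi_{00})^2+(c_A\psi_{10}-s_A\psi_{00})^2\\
+(c_Ac_B\psi_{00}+c_As_B\psi_{01}+s_Ac_B\psi_{10}+s_As_B\psi_{11})^2 .
\end{multline}
The Cauchy--Schwarz inequality gives $s_B^2\psi_{00}^2\le3\big[\frac12\psi_{01}^2+(c_B\psi_{01}-s_B\psi_{00})^2\big]$, and similarly for $s_A$. Hence
\begin{equation}
\Delta\ge\tfrac13(s_A^2+s_B^2)\psi_{00}^2\ge\tfrac23|s_As_B|\,\psi_{00}^2 .
\end{equation}
If $\Delta<\eps m$, then $\psi_{01}^2+\psi_{10}^2\le2\eps m$ and $\psi_{00}^2\ge(1-\eps)m$, so $s_A^2+s_B^2=O(\eps)$. The last square in \eqref{eq:Delta} is at most $\eps m$, which forces $|s_As_B|\ge(1-O(\sqrt\eps))\sqrt m$. Therefore
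\begin{equation}\label{eq:threehalves}
\Delta\ge\big(\tfrac23-O(\sqrt\eps)\big)m^{3/2}.
\end{equation}
Maximizing over $m$ gives $g(\eps)\le\frac13\eps^3(1+O(\sqrt\eps))$.

Now let $Q\in\mathcal Q$ be arbitrary with $\Delta<\eps m$. Then $\eps m<2\eps m-\Delta\le g(2\eps)$, so $m=O(\eps^2)$. Moreover $\Delta\ge m^{3/2}-g(\sqrt m)$, so \eqref{eq:threehalves} holds for $Q$ too. The maximum of $\eps\sqrt m-\frac23m$ is $\frac38\eps^2$, which gives the upper bound in (ii).

For the lower bounds take $s_A=s_B=s$, $c_A=c_B=c=\sqrt{1-s^2}$, and
\begin{equation}\label{eq:strategy}
\ket\psi\propto\ket{11}-\frac{s^2}{c^2+\frac43cs^2}\Big(\ket{00}+\frac{2s}3\big(\ket{01}+\ket{10}\big)\Big).
\end{equation}
The last square in \eqref{eq:Delta} vanishes, $m=s^4(1+O(s^2))$, and $\Delta=\frac23s^6(1+O(s^2))$. We choose $s^2=\eps$ for (i) and $s^2=3\eps/4$ for (ii).

For (iii), realize $Q$ with a pure state $\psi$ and projectors $\Pi_x,\Gamma_y$ for Alice's and Bob's output $0$. Then $\|(\Pi_0-\Gamma_0)\psi\|^2\le2\Delta$ and $\|\Pi_0(1-\Gamma_1)\psi\|^2\le\Delta$, so $\|\Gamma_0\psi-\Pi_0\Gamma_1\psi\|\le3\sqrt\Delta$. It follows that
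\begin{equation}
m-2\Delta\le Q(00|10)=\inner{\Pi_1\psi}{\Gamma_0\psi}\le|\inner{\Pi_1\Gamma_1\psi}{\Pi_0\psi}|+3\sqrt{\Delta\,Q_A(0|1)} .
\end{equation}
The first term on the right is at most $\sqrt{2m\Delta}$. Using $\Delta<\eps m$ we get $Q_A(0|1)\ge(1-O(\sqrt\eps))m/(9\eps)$. The argument for Bob is the same.
\end{proof}

Let $P=E_\eta(Q)$ have $J(P)>0$, and put $u=2m/9$. Since $\Delta<\eps m$, the probabilities $Q(00|00)$, $Q(00|01)$ and $Q(00|10)$ all equal $m(1+O(\eps))$. Thus $J(P)=O(\eps u)$ and, up to errors $O(\eps u)$,
\begin{equation}\label{eq:shape}
P=\left(\begin{array}{cc|cc}2u&u&2u&u\\u&*&*&*\\\hline2u&*&0&*\\u&*&*&*\end{array}\right).
\end{equation}
Each starred entry is bounded below by $(1-\eta)^2$, by $\eta(1-\eta)Q_A(0|1)$ or by $\eta(1-\eta)Q_B(0|1)$. By Lemma \ref{lem:quantum} it is at least a constant times $u/\eps$. We call the eight unstarred events \emph{rare}. They are exactly the ones that the golden game keeps.

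\subsection{Optimality}

Given a game, we abbreviate $\omega=\omega_\ell(G)$ and define
\begin{equation}
\mathcal B=V_\mu-\omega S_\mu,\qquad v=\inner{\mathcal B}{P},\qquad T=\omega(1-\omega)\gamma_G(P).
\end{equation}
Then $\inner{\mathcal B}{L}\le0$ for all local $L$, and $-\omega\mu\le\mathcal B\le(1-\omega)\mu$ entrywise. Suppose the power is positive, so that $v>0$. Writing $\mathcal B=(1-\omega)V_\mu-\omega(S_\mu-V_\mu)$ shows that the positive and negative parts of $\mathcal B$ satisfy
\begin{equation}\label{eq:parts}
\inner{\mathcal B_+}{P}\le T+v,\qquad\inner{\mathcal B_-}{P}\le T .
\end{equation}
We first show that the quadratic approximation to the power is valid for all games at once.

\begin{lemma}\label{lem:quadratic}
If $P=E_\eta(Q)$ and $W_G(P)>0$, then $v=O(\eps T)$ and $W_G(P)=(1+O(\eps))\,v^2/(2T)$.
\end{lemma}
\begin{proof}
The behaviour $L=E_{2/3}(Q)$ is local by \eqref{eq:mp}, and $|P-L|\le O(\eps)P$ by \eqref{eq:loss}. Using \eqref{eq:parts}, we get $v\le\inner{\mathcal B}{P-L}\le O(\eps)(2T+v)$, so $v=O(\eps T)$. Thus $\omega_G(P)-\omega=v/\gamma_G(P)=O(\eps)\,\omega(1-\omega)$, and \eqref{eq:taylor} gives the result.
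\end{proof}

For the golden game, Equations \eqref{eq:goldenbell} and \eqref{eq:shape} give $v=\varphi^3J$ and, to leading order, $\gamma_G=(4\varphi^4+6\varphi^3)u=2u$. For the Hardy game $v=J/8$ and, to leading order, $\gamma_G=u$. Therefore, with $J=J(P)>0$,
\begin{equation}\label{eq:twopowers}
W_\text{golden}(P)=\frac{\varphi^3J^2}{4u}\big(1+O(\eps)\big),\qquad W_\text{Hardy}(P)=\frac{J^2}{32u}\big(1+O(\eps)\big).
\end{equation}
The next lemma shows that the golden game is asymptotically optimal for each of these behaviours separately.

\begin{lemma}\label{lem:converse}
Let $Q\in\mathcal Q$ and $P=E_\eta(Q)$ with $J=J(P)>0$. Then every post-selection game satisfies $W_G(P)\le(1+O(\eps))\,\varphi^3J^2/(4u)$. Furthermore $\KL(P)\le(1+O(\eps))\,89J^2/(900u)$.
\end{lemma}
\begin{proof}
We construct local behaviours close to $P$. Take $h_1,\dots,h_5\in[-1,1]$ with $h_1+h_2=h_3+h_4$, $h_1-2h_4-h_5=1$ and $h_5\le0$, and let
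\begin{equation}
H=\left(\begin{array}{cc|cc}h_1&h_2&h_3&h_4\\h_2&-h_1-2h_2&-h_3&-h_4\\\hline h_3&-h_3&h_5&-h_5\\h_4&-h_4&-h_5&h_5\end{array}\right).
\end{equation}
Then $L=P-JH$ is normalized and nonsignalling, and $J(L)=0$. It is nonnegative because of \eqref{eq:shape}, $J=O(\eps u)$ and $h_5\le0$. By (F1) it is local, so
\begin{equation}\label{eq:dual}
v\le J\inner{\mathcal B}{H}.
\end{equation}
We may assume that $W_G(P)>0$. The starred events have probability at least of order $u/\eps$. By \eqref{eq:parts} and Lemma \ref{lem:quadratic}, they contribute $O(\eps T/u)$ to $\inner{\mathcal B}{H}$.

First take $h=(1,0,1,0,0)$. The only rare events that contribute are the three of probability close to $2u$. Equation \eqref{eq:parts} then gives
\begin{equation}\label{eq:first}
v/J\le\big(1+O(\eps)\big)\frac T{2u}.
\end{equation}
Next take, in turn,
\begin{equation}
h=(\omega,\,0,\,\omega,\,0,\,\omega-1)\qquad\text{and}\qquad h=\frac{(0,\,-1,\,\omega,\,-1-\omega,\,-2)}{4+2\omega},
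\end{equation}
and use $-\omega\mu\le\mathcal B\le(1-\omega)\mu$. The rare events of each block $(x,y)$ contribute at most $\omega(1-\omega)\mu(x,y)$ in the first case, and at most $\frac\omega{2+\omega}\mu(x,y)$ in the second. Now $\omega(1-\omega)\le\varphi^3$ for $\omega\ge\varphi$, while $\frac\omega{2+\omega}\le\varphi^3$ for $\omega\le\varphi$. Summing over the blocks, we obtain
\begin{equation}\label{eq:second}
v/J\le\varphi^3+O(\eps T/u).
\end{equation}
If $T\le200u$, multiplying \eqref{eq:first} by \eqref{eq:second} gives $v^2/(2T)\le(1+O(\eps))\varphi^3J^2/(4u)$. If $T>200u$ we use instead $v\le4J$, which follows from \eqref{eq:dual} with $h=(1,0,1,0,0)$ and $|\mathcal B|\le\mu$. It gives $v^2/(2T)\le J^2/(25u)<\varphi^3J^2/(4u)$. Lemma \ref{lem:quadratic} now proves the first claim.

For the second, take $h=(5,-4,6,-5,0)/15$. Then $L=P$ on inputs $11$, and $L=(1+O(\eps))P$ elsewhere. The relative entropy in each of the other blocks is thus $(1+O(\eps))\frac12J^2\sum H^2/P$. Up to $O(\eps/u)$, this sum equals $89/(450u)$ on inputs $00$, and $86/(450u)$ on inputs $01$ and $10$. The bound follows for every $\mu$.
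\end{proof}

\begin{theorem}\label{thm:golden}
As $\eps=3-2/\eta\to0^+$, with $Q$ ranging over $\mathcal Q$ and $G$ over games in the 2222 scenario,
\begin{align}
\sup_{Q,\,G}W_G\big(E_\eta(Q)\big)&=\frac{\sqrt5-2}{32}\,\eps^4\big(1+O(\sqrt\eps)\big),\label{eq:best}\\
\sup_QW_\text{\rm Hardy}\big(E_\eta(Q)\big)&=\frac1{256}\,\eps^4\big(1+O(\sqrt\eps)\big),\label{eq:besthardy}\\
\sup_{Q,\,G\text{ \rm regular}}W_G\big(E_\eta(Q)\big)&=\frac{32}{2187}\,\eps^6\big(1+O(\sqrt\eps)\big).\label{eq:bestregular}
\end{align}
The golden game achieves \eqref{eq:best} with the strategy \eqref{eq:strategy} and $s^2=3\eps/4$. Moreover, $\sup_Q\KL(E_\eta(Q))\le\eps^4/80$ for sufficiently small $\eps$.
\end{theorem}
\begin{proof}
Only nonlocal $P=E_\eta(Q)$ matter. By (F1), such a $P$ wins one of the CHSH games $a\oplus b=(x\oplus x_0)(y\oplus y_0)\oplus c$ with probability above $3/4$. If $c=1$, the constant outputs $a=b=1$ win with probability $1/4$. Equation \eqref{eq:mp} then bounds the winning probability of $P$ by $\frac34+\frac14\eta(3\eta-2)-\frac12(1-\eta)^2$, which is below $3/4$ for small $\eps$. Hence $c=0$. Relabelling inputs commutes with $E_\eta$, so we may assume $J(P)>0$. For the Hardy game this condition is necessary for positive power anyway.

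Equation \eqref{eq:J} and Lemma \ref{lem:quantum}(ii) give
\begin{equation}
\sup_Q\frac{J^2}u=\frac92\eta^4\sup_Q\frac{(\eps m-\Delta)^2}m=\frac{\eps^4}8\big(1+O(\sqrt\eps)\big).
\end{equation}
With \eqref{eq:twopowers} and Lemma \ref{lem:converse}, this proves \eqref{eq:best}, \eqref{eq:besthardy} and the bound on $\KL$, since $89/7200<1/80$.

By Theorem \ref{thm:binary}, the left-hand side of \eqref{eq:bestregular} is $D\big(\frac34+\frac12J_*\|\frac34\big)$, where $J_*=\sup_QJ(E_\eta(Q))$. This equals $\frac23J_*^2(1+O(J_*))$, and Lemma \ref{lem:quantum}(i) gives $J_*=\frac4{27}\eps^3(1+O(\sqrt\eps))$.
\end{proof}

In this scenario the ratio between the best post-selection game and the best regular game, each played with its own best quantum strategy, is therefore
\begin{equation}
\frac{27(\sqrt5-2)}{256\,(\eta-2/3)^2}\,\big(1+o(1)\big).
\end{equation}
The coefficient in \eqref{eq:bestregular} agrees with the sixth derivative computed for CHSH in Ref.~\cite{source}. The Hardy strategy analysed there has power $\frac{2781-1215\sqrt5}{96}(\eta-\frac23)^4\approx0.67\,(\eta-\frac23)^4$ to leading order. The best Hardy strategy raises this coefficient to $(9/8)^4\approx1.60$, and the golden game raises it to $8(\sqrt5-2)(9/8)^4\approx3.03$. Using the full statistics, with any input distribution, can gain at most a further factor $\frac25(2+\sqrt5)<1.7$.

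\end{document}
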